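\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\pig}{\pi_1^{\mathrm{g}}}
\newcommand{\Hfix}{H^{\mathrm{fix}}}
\newcommand{\Hvar}{H^{\mathrm{var}}}
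\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}

\title{Isotypic Factorization of Zeta Functions over Arbitrary Finite Fields: Dwork Hypersurfaces and General Hypersurfaces with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Goutet's factorization of the zeta function of the Dwork hypersurface $x_1^n+\dots+x_n^n=n\psi x_1\cdots x_n$ to every finite field of characteristic prime to $n$ and to every $\psi$, singular fibres included. The construction applies to any finite group $G$ of projective transformations normalized by the Frobenius. We prove that, up to cyclotomic factors, it gives the complete factorization over $\Q$ for almost all smooth $G$-stable hypersurfaces of degree at least $76\,\#G$.
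\end{abstract}

\section{Introduction}

Fix an integer $n\ge3$ and a finite field $\F_q$ of characteristic $p$. For a hypersurface $X\subset\PP^{n-1}$ over $\F_q$, define $\cP_X$ by
\[
Z_{X/\F_q}(t)=\frac{\cP_X(t)^{(-1)^{n-1}}}{(1-t)(1-qt)\cdots(1-q^{n-2}t)}.
\]
If $X$ is smooth, then $\cP_X(t)=\det(1-tF\mid H)$, where $F$ is the Frobenius and $H$ is the primitive $\ell$-adic cohomology.

For $p\nmid n$ and $\psi\in\F_q$, the Dwork hypersurface
\[
X_\psi\colon\quad x_1^n+\dots+x_n^n-n\psi x_1\cdots x_n=0
\]
is stable under $A\rtimes\Sn$, where $A=\{\zeta\in\mu_n(\Fbar)^n\mid\zeta_1\cdots\zeta_n=1\}/\mu_n$. Goutet \cite{Go} used this group to write $\cP_{X_\psi}$ as a product of powers of norms of polynomials, with explicit degrees, exponents and coefficient fields. He assumes
\[
q\equiv1 \bmod n,\qquad p\ne2,\qquad \psi\neq0,\qquad \psi^n\ne1 .
\]
The congruence is what makes $F$ commute with the group. Our first purpose is to remove all four assumptions. Our second is to decide, for an arbitrary group, whether this method finds all the factors.

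Let $G$ be a finite group of projective transformations preserving a smooth hypersurface $X$, on which the Frobenius acts by an automorphism $\phi$. We replace the group algebra by its subalgebra $\cA$ of $\phi$-invariants, and obtain (Theorem~\ref{thm:general})
\begin{equation}\label{eq:main}
\cP_X(t)=\prod_M Q_M(t)^{\dim M},\qquad Q_M(t)=N_{D_M/\Q}\bigl(P_M(t^{f_M})\bigr),
\end{equation}
where $M$ runs over the simple $\cA$-modules up to Galois conjugacy. This step is formal. The two main results are the following.
\begin{itemize}
\item For $X_\psi$, we determine the index set, the exponents, the fields $D_M$, the integers $f_M$ and the degrees in \eqref{eq:main}, for every $q$ prime to $n$ and every $\psi\in\F_q$, including the singular fibres (Theorem~\ref{thm:dwork}). The underlying decomposition of the cohomology of the pencil cannot be refined (Proposition~\ref{prop:finest}).
\item For every $G$, and every degree $d\ge76\,\#G$ in which a smooth $G$-stable hypersurface exists, the $Q_M$ are irreducible and pairwise distinct, apart from cyclotomic factors, for a proportion of such hypersurfaces over $\F_{q^r}$ which tends to $1$ as $r\to\infty$ (Theorem~\ref{thm:irr}). The order of $G$ may be divisible by $p$. The bound on $d$ is best possible up to the value of the constant (Remark~\ref{rem:sharp}).
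\end{itemize}
The degree of $X_\psi$ is too small for the second result to apply to it.

For general $q$, Kloosterman \cite{Kl} obtained by $p$-adic methods a factorization for smooth $X_\psi$ indexed by the orbits of $(\Z/n\Z)^\times$ on the characters of $A$. His factors are coarser than Goutet's even when $q\equiv1\bmod n$. The quartic pencil is treated completely in \cite{DKSSVW}, and the quintic was studied numerically in \cite{CORV}. The eigenspaces of $A$ were identified with hypergeometric sheaves by Katz \cite{KaDwork}; see also \cite{Na}. On the second question, the generic irreducibility of zeta functions was first proved by Chavdarov \cite{Ch}, whose method was developed in \cite{Ko} and, for orthogonal monodromy, in \cite{KaIrr}. We use this method, together with Katz's computation of monodromy groups through moments \cite{KaMMP}. What is new here is that all the representations of an arbitrary group are treated simultaneously, and that the Frobenius is allowed to permute them.

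The results we quote are collected in \S\ref{sec:prelim}. We prove \eqref{eq:main} in \S\ref{sec:algebra} and treat the Dwork hypersurfaces in \S\ref{sec:dwork}. The monodromy of the family of $G$-stable hypersurfaces is computed in \S\ref{sec:monodromy}, and the irreducibility of the factors is deduced in \S\ref{sec:irr}. Appendix~\ref{app} lists the main notations.

\section{Preliminaries}\label{sec:prelim}

We first fix our conventions on group actions, then recall three results on monodromy. Throughout, $\ell\ne p$ is a prime, and we fix an isomorphism $\Qbar_\ell\simeq\mathbb{C}$.

\subsection{Trace formula}

Let $\phi$ be the automorphism of $PGL_n(\Fbar)$ which takes $q$-th roots of matrix entries, and let $G$ be a finite subgroup with $\phi(G)=G$. Let $X\subset\PP^{n-1}$ be a closed subvariety over $\F_q$ such that $\overline X=X\otimes\Fbar$ is $G$-stable. An element $g\in G$ acts on $H^i(\overline X)=H^i(\overline X,\Qbar_\ell)$ by $(g^{-1})^*$. We put $F=\Fr^*$, where $\Fr$ raises the coordinates to the power $q$. Then
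\begin{equation}\label{eq:comm}
Fx=\phi(x)F\qquad(x\in\Qbar[G]).
\end{equation}
For $r\ge1$, the map $\Fr^r\circ g^{-1}$ is the Frobenius of a form of $X$ over $\F_{q^r}$. Hence, as in the proof of \cite[Proposition 3.3]{DL},
\begin{equation}\label{eq:trace}
\sum_i(-1)^i\tr(gF^r\mid H^i(\overline X))=\#\{x\in X(\Fbar)\mid \Fr^rx=gx\}.
\end{equation}
If $X$ is a smooth hypersurface, its cohomology is the direct sum of the primitive part $H\subset H^{n-2}(\overline X)$ and of the lines spanned by the powers of the hyperplane class. The group $G$ acts trivially on these lines.

\subsection{Monodromy groups}

Let $U$ be smooth and geometrically connected over $\F_q$, and put $\pig=\pi_1(U\otimes\Fbar)$. Let $V$ be the representation of $\pi_1(U)$ given by a lisse sheaf which is pure of weight $0$. Its \emph{monodromy group} is the Zariski closure of the image of $\pig$. By \cite[3.4.1, 1.3.9]{De}, $V$ is a semisimple $\pig$-module, and the identity component of the monodromy group is semisimple.

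\begin{lemma}\label{lem:mean}
The mean of the trace of Frobenius on $V$ over $U(\F_{q^r})$ is $\tr(F^r\mid V^{\pig})+O(q^{-r/2})$. If it converges as $r\to\infty$, then its limit is $\dim V^{\pig}$, and $F$ is unipotent on $V^{\pig}$.
\end{lemma}

\begin{proof}
The first assertion follows from the trace formula and \cite[3.3.1]{De}. The eigenvalues of $F$ on $V^{\pig}$ have absolute value $1$, so their $r$-th powers tend simultaneously to $1$ along a subsequence. The limit is therefore the dimension. This forces $\alpha^r\to1$, hence $\alpha=1$, for each eigenvalue $\alpha$.
\end{proof}

\begin{theorem}[Guralnick--Tiep {\cite[Theorem 1.4]{GT}}]\label{thm:GT}
Let $V$ be a complex vector space of dimension at least $7$, and let $\mathcal G$ be $GL(V)$, $O(V)$ or $Sp(V)$. A closed reductive subgroup of $\mathcal G$ which has the same invariants as $\mathcal G$ in $V^{\otimes4}\otimes(V^\vee)^{\otimes4}$ contains the commutator subgroup of $\mathcal G$.
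\end{theorem}

In this range, these invariants have dimension $24$ for $GL(V)$, and $105$ for $O(V)$ and $Sp(V)$.

\begin{theorem}[Cadoret--Hui--Tamagawa {\cite[\S1]{CHT}}]\label{thm:CHT}
Consider the cohomology of a geometric fibre of a smooth proper family over $U$. For all large $\ell$:
\begin{itemize}
\item[a)] $\pig$ acts semisimply on the $\F_\ell$-cohomology, and its invariants there are the reductions of its invariants in the $\Z_\ell$-cohomology;
\item[b)] if $\bG^{\mathrm{sc}}$ is the simply connected cover of the identity component of the monodromy group of the $\Q_\ell$-cohomology, the inverse image in $\bG^{\mathrm{sc}}(\Q_\ell)$ of the image of $\pig$ is a hyperspecial, hence maximal, compact subgroup.
\end{itemize}
\end{theorem}

\section{Action of the algebra of Frobenius invariants}\label{sec:algebra}

By \eqref{eq:comm}, the algebra $\cA=\Qbar[G]^\phi$ commutes with $F$. In this section we classify its simple modules and attach a factor of $\cP_X$ to each of them.

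\subsection{The simple $\cA$-modules}

Write $\Qbar[G]=\prod_\chi\End(W_\chi)$, where $\chi$ runs over the irreducible characters. The automorphism $\phi$ permutes the factors. If the orbit of $\chi$ has length $f$, then $\phi^f$ acts on $\End(W_\chi)$ as conjugation by some $T_\chi\in GL(W_\chi)$. A power of $T_\chi$ is scalar, so $T_\chi$ is diagonalizable.

\begin{lemma}\label{lem:simple}
The algebra $\cA$ is semisimple. If one $\chi$ is chosen in each $\phi$-orbit, the eigenspaces of the $T_\chi$ list the simple $\cA$-modules without repetition. An eigenspace of $T_\chi$ occurs once in $W_{\chi'}$ if $\chi'$ is in the orbit of $\chi$, and does not occur otherwise.
\end{lemma}

\begin{proof}
The algebra $\cA$ is a product over the orbits. The factor of an orbit projects isomorphically onto the centralizer of $T_\chi$, for any $\chi$ in that orbit. This centralizer is the product of the endomorphism algebras of the eigenspaces.
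\end{proof}

We say that a simple $\cA$-module $M$ \emph{belongs to} $\chi$ if it occurs in $W_\chi$, and we write $f_M$ for the number of such $\chi$. Since $\cA=\Q[G]^\phi\otimes\Qbar$, the group $\Gal(\Qbar/\Q)$ permutes the classes of simple modules. Let $D_M$ be the fixed field of the stabilizer of $M$.

\subsection{The polynomials $P_M$}\label{ss:PM}

\begin{theorem}\label{thm:general}
Let $X$ be a smooth $G$-stable hypersurface over $\F_q$. There are polynomials $P_M\in1+tD_M[t]$, independent of $\ell$, for which \eqref{eq:main} holds. If $M$ belongs to $\chi$, then $\deg P_M$ is the multiplicity of $\chi$ in $H$. If $M'\not\simeq M$ also belongs to $\chi$, then $P_{M'}(t)=P_M(\zeta t)$, where $\zeta\neq1$ is a root of unity whose order divides that of $\phi^{f_M}$ on $G$.
\end{theorem}

\begin{proof}
Put $f=f_M$. Choose an idempotent $\varepsilon\in\End(W_\chi)$ of rank one which commutes with $T_\chi$ and has image in $M$. Then $e=\sum_{i=0}^{f-1}\phi^i(\varepsilon)$ is a primitive idempotent of $\cA$ attached to $M$. The isotypic decomposition under $\cA$ reads $H\simeq\bigoplus_M M\otimes eH$, with $F$ acting on the second factors. By \eqref{eq:comm}, $F$ permutes the summands $\phi^i(\varepsilon)H$ of $eH$ cyclically. Thus
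\[
\det(1-tF\mid eH)=P_M(t^f),\qquad\text{where}\quad P_M(t)=\det(1-tF^f\mid\varepsilon H).
\]
The dimension of $\varepsilon H$ is the multiplicity of $\chi$.

By \eqref{eq:trace}, the numbers $\tr(gF^r\mid H)$ are integers independent of $\ell$. So $\tr(eF^r\mid H)$ is algebraic, is independent of $\ell$, and is sent by $\tau\in\Gal(\Qbar/\Q)$ to $\tr(\tau(e)F^r\mid H)$. It follows that $P_M$ is independent of $\ell$ and that $\tau(P_M)=P_{\tau M}$. In particular $P_M\in D_M[t]$, and grouping conjugate modules gives \eqref{eq:main}.

Finally, let $\varepsilon'\in\End(W_\chi)$ be attached in the same way to $M'$, and let $x$ span the line $\varepsilon'\End(W_\chi)\varepsilon$. Then $\phi^f(x)=\zeta x$, where $\zeta\ne1$ is the ratio of the two eigenvalues of $T_\chi$. The isomorphism $x\colon\varepsilon H\to\varepsilon'H$ satisfies $F^fx=\zeta xF^f$.
\end{proof}

\begin{remark}\label{rem:singular}
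The proof also applies to a singular hypersurface. One replaces $H$ by the virtual module $(-1)^n\bigl(\sum_i(-1)^iH^i(\overline X)-\sum_{j=0}^{n-2}\Qbar_\ell(-j)\bigr)$, and the $P_M$ become rational functions.
\end{remark}

\section{Factorization of the zeta functions of Dwork hypersurfaces}\label{sec:dwork}

In this section $p\nmid n$ and $G=A\rtimes\Sn$. The automorphism $\phi$ is trivial on $\Sn$ and is the inverse of $\zeta\mapsto\zeta^q$ on $A$. We describe the cohomology first as a $G$-module, then as an $\cA$-module.

\subsection{Action of $G$ on the smooth fibres}\label{ss:smooth}

After choosing an isomorphism $\mu_n(\Fbar)\simeq\mu_n(\Qbar)$, we identify the character group $\hat A$ with the group of $(a_1,\dots,a_n)\in(\Z/n\Z)^n$ of sum zero, modulo the diagonal. We keep Goutet's notation. For $a=[a_1,\dots,a_n]\in\hat A$, let $S_a\subset\Sn$ be the stabilizer of $a$, and let $S'_a$ be the stabilizer of the tuple $(a_1,\dots,a_n)$. The quotient $S_a/S_a'$ is isomorphic to the group of $j\in\Z/n\Z$ such that $(a_i+j)_i$ is a permutation of $(a_i)_i$. Put
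\[
d_a=[S_a:S'_a],\qquad m_a=n-\#\{a_1,\dots,a_n\},\qquad m'_a=m_a/d_a .
\]
Let $\epsilon$ be the signature. For a character $\eta$ of $S_a/S'_a$, put
\[
W_{a,\eta}=\Ind_{A\rtimes S_a}^G(a\otimes\epsilon\eta).
\]
As $a$ runs over representatives of $\Sn\backslash\hat A$, these modules are irreducible and pairwise non-isomorphic.

\begin{proposition}\label{prop:smooth}
If $\psi^n\neq1$, then $H\simeq\bigoplus_{a\in\Sn\backslash\hat A}\bigoplus_\eta W_{a,\eta}^{\,m'_a}$.
\end{proposition}

\begin{proof}
Under Goutet's assumptions this is \cite[\S4.8]{Go}. The family, with its $G$-action, is smooth and proper over the connected scheme $\operatorname{Spec}\Z[\mu_n,1/n\ell][\psi,1/(\psi^n-1)]$. Hence all its geometric fibres give the same $G$-module.
\end{proof}

Let $\cH$ be the lisse sheaf on $\mathbb A^1\setminus\mu_n$ formed by the spaces $H$. Over $\Fbar$ it is the sum of the eigensheaves $\cH_a$ of $A$.

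\begin{theorem}[Katz {\cite[Theorem 5.3]{KaDwork}, \cite[Theorem 8.4.2]{KaESDE}}]\label{thm:katz}
There is a Kummer character $\varrho$ of order $n$ with the following property. If $m_a>0$, then over $\Fbar$ and away from $\psi=0$, the sheaf $\cH_a$ is the pull-back under $\psi\mapsto\psi^n$ of an irreducible hypergeometric sheaf $\cK_a$. The characters of $\cK_a$ at $0$ and $\infty$ are obtained from the lists $(\varrho^j)_{j\in\Z/n\Z}$ and $(\varrho^{a_i})_{1\le i\le n}$ by cancelling common terms. Its local monodromy at $1$ is a non-trivial pseudo-reflection.
\end{theorem}

\subsection{Action of $G$ on the singular fibres}

If $\psi\in\F_q$ and $\psi^n=1$, rescaling $x_1$ gives $X_\psi\simeq X_1$ over $\F_q$. It is therefore enough to consider $X_1$.

\begin{proposition}\label{prop:singular}
Modulo the powers of the hyperplane class, the cohomology of $\overline X_1$ is a sum of modules $W_{a,\eta}$. If $m_a>0$, then $W_{a,\eta}$ occurs only in degree $n-2$, with multiplicity $m'_a-1$ if $\eta=1$ and $m'_a$ otherwise. If $m_a=0$, it occurs only for $\eta=1$, once, in degree $n-1$.
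\end{proposition}

\begin{proof}
At a singular point, $x_i^n=x_1\cdots x_n$ for all $i$. So $A$ acts simply transitively on the singular points, and one of them is $[1:\dots:1]$, with stabilizer $\Sn$. The Hessian matrix there is $(n^2\delta_{ij}-n)$, of rank $n-1$. The singularities are thus non-degenerate double points.

Let $Y$ be the geometric generic fibre at $\psi=1$. The theory of vanishing cycles \cite[XV]{SGA7} gives a $G$-equivariant exact sequence
\[
0\to H^{n-2}(\overline X_1)\to H^{n-2}(Y)\to\Phi\to H^{n-1}(\overline X_1)\to H^{n-1}(Y)\to0
\]
and isomorphisms in the other degrees. Here $\Phi$ is a sum of lines indexed by the singular points, so $\Phi=\Ind_{\Sn}^G\lambda$ for a character $\lambda$ of degree one. Each eigenspace $\Phi_a$ is a line on which $S_a$ acts by $\lambda$.

If $m_a>0$, inertia acts non-trivially on $H^{n-2}(Y)_a$ by Theorem~\ref{thm:katz}. This space therefore does not come entirely from $\overline X_1$, and it maps onto $\Phi_a$. The powers of the hyperplane class do come from $\overline X_1$, so the case $a=0$ and Proposition~\ref{prop:smooth} give $\lambda=\epsilon$. If $m_a=0$, then $\Phi_a\simeq H^{n-1}(\overline X_1)_a$. Since $\Phi=\bigoplus_{a\in\Sn\backslash\hat A}W_{a,1}$, the result follows.
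\end{proof}

\subsection{The $\cA$-modules which occur}\label{ss:Amod}

For $a\in\hat A$, let $O_a=\{a,qa,q^2a,\dots\}$, and let $N_a$ be the stabilizer of this set in $\Sn$. All the elements of $O_a$ have the same groups $S_a$ and $S'_a$, which are therefore normal in $N_a$. Put
\[
\Pi_a=N_a/S'_a,\qquad c_a=\min\{c\ge1\mid q^ca\in\Sn a\}.
\]
The integer $c_a$ is the number of orbits of $N_a$ on $O_a$. Concretely, $\Pi_a$ is the group of permutations of the set $\{a_1,\dots,a_n\}$ induced by those maps $x\mapsto q^ix+j$ which preserve the list $(a_1,\dots,a_n)$ up to order. It need not be abelian.

The group $\Sn$ acts by conjugation on the pairs $(O_a,\theta)$, where $\theta$ is an irreducible character of $\Pi_a$. An element $\tau\in\Gal(\Qbar/\Q)$ which raises $n$-th roots of unity to the power $k$ acts by $(O_a,\theta)\mapsto(O_{ka},\tau\circ\theta)$; note that $\Pi_{ka}=\Pi_a$. Let $D_{a,\theta}$ be the abelian number field fixed by those $\tau$ which preserve the $\Sn$-orbit of $(O_a,\theta)$.

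\begin{proposition}\label{prop:modules}
The simple $\cA$-modules occurring in the $W_{a,\eta}$ are indexed by the $\Sn$-orbits of pairs $(O_a,\theta)$. The module $M$ attached to $(O_a,\theta)$ satisfies
\[
\dim M=\theta(1)[\Sn:N_a],\qquad f_M=c_a\theta(1),\qquad D_M=D_{a,\theta}.
\]
It occurs in $W_{a,\eta}$ for each constituent $\eta$ of $\theta|_{S_a/S'_a}$.
\end{proposition}

\begin{proof}
Let $e_a\in\Qbar[A]$ be the idempotent of $a$, and put $e_O=\sum_{a\in O}e_a$ for each orbit $O$ of multiplication by $q$. Since $\phi$ permutes the basis $(e_a\sigma)$ of $\Qbar[G]$, the elements $e_O\sigma$ form a basis of $\cA$. An $\cA$-module is thus a representation of $\Sn$ with a compatible grading by the orbits $O$. The simple ones are the modules $\Ind_{N_a}^{\Sn}\omega$, with $\omega$ irreducible and placed in degree $O_a$. We take $\omega=\epsilon\theta$. This gives the dimension of $M$, and also its field, because $\tau(e_a)=e_{ka}$.

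Suppose that an irreducible $G$-module contains $M$. Then it has a non-zero eigenspace for some $a'\in O_a$, and this eigenspace contains the signature of $S'_a$. By Clifford theory the module is some $W_{a',\eta}$. We may take $a'$ among $c_a$ representatives of $N_a\backslash O_a$. Now
\[
e_{O_a}W_{a',\eta}=\Ind_{S_a}^{N_a}(\epsilon\eta).
\]
All the constituents of this module have the form $\epsilon\theta$, and the multiplicity of $M$ in $W_{a',\eta}$ is that of $\eta$ in $\theta$. It is at most $1$ by Lemma~\ref{lem:simple}. So exactly $\theta(1)$ characters $\eta$ contribute for each $a'$, and $f_M=c_a\theta(1)$.
\end{proof}

\subsection{The factorization}

\begin{theorem}\label{thm:dwork}
Let $q$ be any prime power prime to $n$, and let $\psi\in\F_q$. Then
\[
\cP_{X_\psi}(t)=\prod_{(O_a,\theta)}N_{D_{a,\theta}/\Q}\Bigl(P_{a,\theta}\bigl(t^{c_a\theta(1)}\bigr)\Bigr)^{\theta(1)[\Sn:N_a]},
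\]
where the product is over the orbits of $\Sn\times\Gal(\Qbar/\Q)$. Each $P_{a,\theta}$ has coefficients in $D_{a,\theta}$, satisfies $P_{a,\theta}(0)=1$, and is independent of $\ell$. It is a polynomial of degree
\[
\deg P_{a,\theta}=\begin{cases}m'_a-1&\text{if $\psi^n=1$ and $\theta$ is trivial on $S_a/S'_a$,}\\ m'_a&\text{otherwise,}\end{cases}
\]
except that the value $-1$ means the inverse of a polynomial of degree one.
\end{theorem}

\begin{proof}
For $\psi^n\ne1$, combine Theorem~\ref{thm:general} with Propositions~\ref{prop:smooth} and~\ref{prop:modules}. For $\psi^n=1$, reduce to $\psi=1$ and use Remark~\ref{rem:singular} with Propositions~\ref{prop:singular} and~\ref{prop:modules}. The constituents of $\theta|_{S_a/S'_a}$ are conjugate under $\Pi_a$, so one of them is trivial only if all are.
\end{proof}

If $q\equiv1\bmod n$, then $N_a=S_a$, $c_a=1$, and $\Pi_a$ is cyclic of order $d_a$. For the smooth fibres we then recover the factorization of \cite[\S6.4]{Go}. The next result shows that, for any $q$, no decomposition of $\cH$ produces smaller factors.

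\begin{proposition}\label{prop:finest}
The non-zero $\Qbar_\ell$-sheaves $\Hom_\cA(M,\cH)$ on $\mathbb A^1_{\F_q}\setminus\mu_n$ are irreducible and pairwise non-isomorphic.
\end{proposition}

\begin{proof}
Let $m_a,m_{a'}>0$. Over $\Fbar$, Theorem~\ref{thm:katz} gives
\[
\Hom(\cH_a,\cH_{a'})=\bigoplus_{j\in\Z/n\Z}\Hom(\cK_a,\cK_{a'}\otimes\varrho^j).
\]
Each term has dimension at most $1$. Comparing characters at $0$ and $\infty$, we see that it vanishes unless $(a'_i+j)_i$ is a permutation of $(a_i)_i$. The commutant of $\pig$ in $\End(H)$ therefore has dimension at most
\[
\sum_{a\in\Sn\backslash\hat A,\ m_a>0}d_a[\Sn:S_a]^2 .
\]
By Proposition~\ref{prop:smooth}, this is the dimension of the image of $\Qbar_\ell[G]$. So the commutant equals this image, and the non-zero $\pig$-modules $\Hom_G(W_\chi,H)$ are simple and pairwise non-isomorphic.

The sheaf $\Hom_\cA(M,\cH)$ is geometrically the sum of $f_M$ of these modules, permuted transitively by $F$. It is therefore irreducible. An endomorphism of $\cH$ over $\F_q$ comes from $\Qbar_\ell[G]$ and commutes with $F$. Averaging over $\phi$ shows that it comes from $\cA\otimes\Qbar_\ell$. It thus preserves each $\cA$-isotypic component, which proves the last assertion.
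\end{proof}

\subsection{Examples}

We assume $\psi^n\ne1$ in both examples.

\begin{example}[$n=5$]
The class $a=0$ gives a factor $Q_0$ of degree $4$. The classes $[0,0,0,1,4]$ and $[0,0,1,1,3]$ have $m'_a=2$, and $\Pi_a$ has order $2$ whenever $q\not\equiv1\bmod5$. If $q\equiv4\bmod5$, then $c_a=1$ and
\[
\cP_{X_\psi}(t)=Q_0(t)\,\bigl(Q_1(t)Q_1(-t)\bigr)^{10}\bigl(Q_2(t)Q_2(-t)\bigr)^{15},
\]
where $Q_1$ and $Q_2$ are norms of quadratic polynomials over $\Q(\sqrt5)$. If $q\equiv\pm2\bmod5$, then $c_a=2$ and
\[
\cP_{X_\psi}(t)=Q_0(t)\,\bigl(P_1(t^2)P_1(-t^2)\bigr)^{10}\bigl(P_2(t^2)P_2(-t^2)\bigr)^{15},
\]
where $P_1$ and $P_2$ are quadratic polynomials over $\Q$.
\end{example}

\begin{example}[$n=6$, $q\equiv5\bmod6$]
All the fields $D_{a,\theta}$ equal $\Q$. The last two columns have one entry for each $\theta$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$a$&$\Pi_a$&$\deg P_{a,\theta}$&$c_a\theta(1)$&exponent\\\hline
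$[0,0,0,0,0,0]$&$1$&5&1&1\\
$[0,0,0,0,3,3]$&$1$&4&1&15\\
$[0,0,0,2,2,2]$&$\Z/2$&4&1, 1&10, 10\\
$[0,0,0,0,1,5]$, $[0,0,0,0,2,4]$&$\Z/2$&3&1, 1&15, 15\\
$[0,0,1,1,2,2]$&$\Z/2$&3&1, 1&45, 45\\
$[0,0,0,1,1,4]$&$1$&3&2&60\\
$[0,0,0,1,2,3]$&$1$&2&2&120\\
$[0,0,2,2,3,5]$, $[0,0,1,3,3,5]$&$\Z/2$&2&1, 1&90, 90\\
$[0,0,1,2,4,5]$&$\Z/2$&1&1, 1&180, 180\\
$[0,0,2,2,4,4]$&$\mathfrak S_3$&1&1, 1, 2&15, 15, 30
\end{tabular}
\end{center}
The total degree is $2605=(5^6+5)/6$, as it should be.
\end{example}

\section{Monodromy of the family of $G$-stable hypersurfaces}\label{sec:monodromy}

We return to an arbitrary finite $\phi$-stable group $G\subset PGL_n(\Fbar)$. We show that, in large degree, the monodromy is as large as the action of $G$ and the cup product allow.

Let $u_0$ be a form of degree $d$ over $\F_q$ defining a smooth $G$-stable hypersurface. Let $L$ be the space of forms $u$ of degree $d$ such that $u/u_0$ is $G$-invariant; it is defined over $\F_q$. Let $U\subset L$ be the open set of forms whose hypersurface $X_u$ is smooth. Denote by $B$ the base locus of $L$, and by $\nu$ the number of its geometric irreducible components of dimension $(n-2)/2$. Thus $\nu=0$ if $n$ is odd or $B$ is empty.

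\emph{From now on we divide $F$ by $q^{(n-2)/2}$.} Then $H$ is a representation of $\pi_1(U)$, pure of weight $0$, which preserves the $(-1)^n$-symmetric cup product $\langle\ ,\ \rangle$. Write $H=\Hfix\oplus\Hvar$, where $\Hfix=H^{\pig}$ and $\Hvar$ is its orthogonal complement. Put
\[
V_\chi=\Hom_G(W_\chi,\Hvar).
\]
The dual of $V_\chi$ is $V_{\bar\chi}$. If $\chi=\bar\chi$, then $V_\chi$ carries a non-degenerate symmetric or alternating form, and we let $\bG_\chi$ be $SO(V_\chi)$ or $Sp(V_\chi)$ accordingly. Otherwise we put $\bG_\chi=SL(V_\chi)$. The group $\bG_\chi$ acts on $\Hvar$ through $V_\chi$ and $V_{\bar\chi}$.

\subsection{Separation of orbits}

\begin{lemma}\label{lem:sep}
Let $x_1,\dots,x_k\notin B$ lie in distinct $G$-orbits, and suppose that $d\ge k\,\#G$. Then some $u\in L$ vanishes at $x_2,\dots,x_k$ but not at $x_1$.
\end{lemma}

\begin{proof}
Put $x=x_1$, and choose $u_1\in L$ with $u_1(x)\ne0$. The group $G$ acts on the forms of degree $d$ by $g\cdot u=u_1\cdot\bigl((u/u_1)\circ g^{-1}\bigr)$, and $L$ is the space of invariants. Let $J$ be a Sylow $p$-subgroup of the stabilizer $G_x$. Call a form \emph{stable} if its divisor is $J$-stable. Since $J$ has no non-trivial character with values in $\Fbar^\times$, stable forms of degree $d$ are $J$-invariant.

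We first find a stable form $v$ of degree $\gcd(d,\#J)$ with $v(x)\ne0$. If $\#J$ divides $d$, take the product of the $J$-translates of a linear form not vanishing at $x$. Otherwise $\gcd(d,\#J)$ is the largest power $p^e$ of $p$ dividing $d$. Regard $x$ as a vector, and let $v(y)$ be the coefficient of $T^{p^e}$ in $u_1(x+Ty)$. The lifts of the elements of $J$ which fix this vector fix $u_1$, hence also $v$. Moreover $v(x)=\binom d{p^e}u_1(x)\neq0$.

For each $x'\ne x$ in $Gx$, take the product of the $J$-translates of a linear form vanishing at $x'$ but not at $x$. For each $i\ge2$, take the product of the $G$-translates of a linear form vanishing at $x_i$ but nowhere on $Gx$. The product of all these forms has degree divisible by $\#J$ and less than $k\,\#G$. Multiplying it by a power of $v$, we obtain a $J$-invariant form $u'$ of degree $d$ which vanishes at every point of the $k$ orbits except $x$. The form $u=\sum_{g\in G/J}g\cdot u'$ lies in $L$ and vanishes at $x_2,\dots,x_k$. Finally
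\[
(u/u_1)(x)=[G_x:J]\,(u'/u_1)(x)\ne0.\qedhere
\]
\end{proof}

\subsection{Moments of the traces}

Let $(\xi_\chi)$ be a centred Gaussian family with $\xi_{\bar\chi}=\overline{\xi_\chi}$, such that $\E(\xi_\chi\xi_{\chi'})$ is $1$ if $\chi'=\bar\chi$ and $0$ otherwise. Variables attached to different pairs $\{\chi,\bar\chi\}$ are independent, and
\begin{equation}\label{eq:gauss}
\E|\xi_\chi|^{2k}=\begin{cases}1\cdot3\cdots(2k-1)&\text{if }\chi=\bar\chi,\\ k!&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:moments}
Suppose that $d\ge76\,\#G$ and that $\phi$ is trivial on $G$. Put $s=q^r$, and let $\tau_\chi(u)$ be the trace on $V_\chi$ of the Frobenius at $u\in U(\F_s)$. As $r\to\infty$, the joint moments of order at most $74$ of the $\tau_\chi$ tend to those of the $\xi_\chi$. Moreover
\begin{equation}\label{eq:fix}
(-1)^n\tr(F^r\mid\Hfix)=(1-s^{-1})\,s^{-(n-2)/2}\,\#B(\F_s)+o(1).
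\end{equation}
\end{lemma}

\begin{proof}
Let $y$ run over the $G$-orbits in $\PP^{n-1}(\Fbar)$ which are stable under $\Fr^r$. For any character $\chi$, put
\[
w_\chi(y)=\frac1{\#G}\sum_{g\in G}\bar\chi(g)\,\#\{x\in y\mid\Fr^rx=gx\}.
\]
Then $|w_\chi(y)|\le\chi(1)$, and \eqref{eq:trace} gives $\sum_yw_\chi(y)=\langle1,\chi\rangle\,\#\PP^{n-1}(\F_s)$. If $y$ is a free orbit, then $w_\chi(y)=\bar\chi(g_y)$ for a conjugacy class $g_y$, so $w_\chi(y)w_{\chi'}(y)=w_{\chi\chi'}(y)$. Only $O(s^{n-2})$ orbits are not free or lie in $B$. For irreducible $\chi$ and $\chi'$, it follows that
\begin{equation}\label{eq:cov}
\sum_{y\not\subset B}w_\chi(y)w_{\chi'}(y)=\E(\xi_\chi\xi_{\chi'})\,s^{n-1}+O(s^{n-2}).
\end{equation}

Choose $u$ uniformly in $L(\F_s)$. For $y\not\subset B$, let $I_y$ be the indicator of the event that $u$ vanishes on $y$. This is one linear condition over $\F_s$, so $\E I_y=1/s$. By Lemma~\ref{lem:sep}, any $76$ of the $I_y$ are independent. Put
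\[
Z_\chi=s^{-(n-2)/2}\sum_{y\not\subset B}w_\chi(y)(I_y-1/s).
\]
Expand $\E(Z_{\chi_1}\cdots Z_{\chi_j})$ for $j\le76$. A term in which some orbit appears exactly once is zero. The terms involving $i$ distinct orbits contribute $O(s^{(n-2)(i-j/2)})$ in total. Since $n\ge3$, only the terms in which every orbit appears exactly twice survive in the limit. By \eqref{eq:cov} and Wick's formula, the limit is $\E(\xi_{\chi_1}\cdots\xi_{\chi_j})$. The complement of $U$ has probability $O(1/s)$, and the $\E|Z_\chi|^{76}$ are bounded. By H\"older's inequality, the moments of order at most $74$ have the same limits over $U(\F_s)$.

By \eqref{eq:trace}, the difference $(-1)^n\tau_\chi-Z_\chi$ is constant on $U(\F_s)$. Both terms have mean tending to $0$, the first by Lemma~\ref{lem:mean}. So the difference tends to $0$. As $(-\xi_\chi)$ has the same law as $(\xi_\chi)$, this proves the first assertion. To obtain \eqref{eq:fix}, compare the two expressions
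\begin{align*}
\#X_u(\F_s)&=\#B(\F_s)+\frac{\#\PP^{n-1}(\F_s)-\#B(\F_s)}s+s^{(n-2)/2}\sum_\chi\chi(1)Z_\chi\\
&=\#\PP^{n-2}(\F_s)+(-1)^ns^{(n-2)/2}\Bigl(\tr(F^r\mid\Hfix)+\sum_\chi\chi(1)\tau_\chi\Bigr).\qedhere
\end{align*}
\end{proof}

\subsection{The monodromy group}

\begin{theorem}\label{thm:monodromy}
Suppose that $d\ge76\,\#G$.
\begin{itemize}
\item[a)] We have $\dim\Hfix=\nu$, and $F^{r_0}$ is unipotent on $\Hfix$ for some $r_0\geq 1$ independent of $\ell$.
\item[b)] We have $\dim V_\chi\ge7$ for every $\chi$. The identity component of the monodromy group is $\prod\bG_\chi$, with one factor for each pair $\{\chi,\bar\chi\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Replace $q$ by a power $q^{r_0}$ such that the elements of $G$ and the components of $B$ are defined over $\F_{q^{r_0}}$.

a) The left side of \eqref{eq:fix} is bounded. The Lang--Weil estimate then shows that $\dim B\le(n-2)/2$ and that the right side tends to $\nu$. Apply Lemma~\ref{lem:mean}.

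b) Put $m=\dim V_\chi$. Since $|\tau_\chi|\le m$, we have $\E|\xi_\chi|^{74}\le m^2\,\E|\xi_\chi|^{72}$. By \eqref{eq:gauss}, $m^2\ge37$, so $m\ge7$. Lemmas~\ref{lem:mean} and~\ref{lem:moments} give
\[
\dim(V_{\chi_1}\otimes\dots\otimes V_{\chi_j})^{\pig}=\E(\xi_{\chi_1}\cdots\xi_{\chi_j})\qquad(j\le8).
\]
Since $\E|\xi_\chi|^8$ is $105$ for real $\chi$ and $24$ otherwise, Theorem~\ref{thm:GT} shows that the monodromy group of $V_\chi$ contains $\bG_\chi$.

The Lie algebra $\mathfrak g$ of the whole monodromy group is semisimple. It therefore lies in the product of the simple Lie algebras $\mathfrak g_\chi$ of the $\bG_\chi$, and it maps onto each of them. If it is not the whole product, two of these projections have the same kernel. Then $\mathfrak g_\chi\simeq\mathfrak g_{\chi'}$ as $\pig$-modules, for some $\chi'\ne\chi,\bar\chi$. The modules $\End V_\chi$ and $\End V_{\chi'}$ share this constituent as well as the trivial one, so $\E(|\xi_\chi|^2|\xi_{\chi'}|^2)\ge2$. But this moment is $1$, by independence.
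\end{proof}

\section{Consequence for the irreducibility of the factors}\label{sec:irr}

We keep the notation of \S\ref{sec:monodromy} and assume that $d\ge76\,\#G$. We reduce the monodromy modulo primes, determine which characteristic polynomials occur, and conclude by a sieve.

\subsection{Reduction modulo $\ell$}\label{ss:modl}

Choose a Galois number field $K$ containing $\sqrt q$ and $\sqrt{-1}$. We take it large enough to split the finite group $G\rtimes\Z/r_0\Z$, to contain $\mu_{r_0}$, and to define the finitely many elements of $\Qbar[G]$ and roots of unity chosen in \S\ref{ss:shape}. We use only large primes $\ell$ which split completely in $K$, so that $K\subset\Q_\ell$.

By Theorem~\ref{thm:monodromy}~a), the semisimplification of $\Hfix$ is a representation of $G\rtimes\Z/r_0\Z$ of dimension $\nu$. There are finitely many of these. We keep only an infinite set of primes $\ell$ for which its character, with values in $K$, is the same.

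For large $\ell$, the primitive $\Z_\ell$-cohomology is a unimodular lattice. By Theorem~\ref{thm:CHT}~a), its invariant part has non-degenerate reduction. Its intersection $\Lambda$ with $\Hvar$ is therefore unimodular too. This gives lattices in the $V_\chi$, self-dual when $\chi=\bar\chi$. Let $\Omega_{\chi,\ell}$ be the corresponding group $SL_m(\F_\ell)$, $Sp_m(\F_\ell)$, or kernel of the spinor norm in $SO_m(\F_\ell)$. Put $\Omega_\ell=\prod_{\{\chi,\bar\chi\}}\Omega_{\chi,\ell}$.

\begin{lemma}\label{lem:indep}
For every finite set $\mathcal L$ of such primes, the image of $\pig$ in $\prod_{\ell\in\mathcal L}GL(\Lambda/\ell\Lambda)$ contains $\prod_{\ell\in\mathcal L}\Omega_\ell$.
\end{lemma}

\begin{proof}
Since $\pig$ preserves $\Lambda$, the maximal compact subgroup of Theorem~\ref{thm:CHT}~b) lies in $\prod\bG_\chi^{\mathrm{sc}}(\Z_\ell)$. It is thus equal to this group, and the image of $\pig$ modulo $\ell$ contains $\Omega_\ell$.

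The group $\Omega_\ell$ is perfect, and it is the commutator subgroup of the group of $G$-equivariant isometries of $\Lambda/\ell\Lambda$. So the commutator subgroup of the joint image lies in $\prod\Omega_\ell$ and maps onto each factor. The simple quotients of $\Omega_\ell$ are classical groups of degree at least $7$ in characteristic $\ell$, and these are not isomorphic for distinct $\ell$. Goursat's lemma concludes the proof.
\end{proof}

\subsection{The shape of the Frobenius}\label{ss:shape}

We study the points of $U(\F_{q^r})$ with $r$ in a fixed class modulo the order of $\phi$ on $G$. To lighten the notation, we write $\phi$ for $\phi^r$. We let $F$ denote any element of the coset of $\pig$ which contains the Frobenius elements of these points. It is an isometry satisfying \eqref{eq:comm}.

Choose one $\chi$ in each $\phi$-orbit, of length $f$, and one idempotent $\varepsilon$ as in \S\ref{ss:PM}. Put $V=\varepsilon\Hvar\simeq V_\chi$ and $m=\dim V$. Let $x\mapsto x^\iota$ be the linear extension of $g\mapsto g^{-1}$. The dual of $V$ is $\varepsilon^\iota\Hvar$.

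Suppose that $\bar\chi=\phi^j\chi$ with $0\le j<f$. Then $j=0$ or $j=f/2$. Let $b$ span the line $\varepsilon^\iota K[G]\phi^j(\varepsilon)$, and define a non-degenerate bilinear form on $V$ by
\[
\beta_F(x,y)=\langle x,bF^jy\rangle.
\]
The operator $x\mapsto(-1)^n\phi^{-j}(x^\iota)$ has finite order and preserves this line. So it multiplies $b$ by a root of unity $\kappa_0$, and
\begin{equation}\label{eq:asym}
\beta_F(y,x)=(-1)^n\langle x,F^{-j}b^\iota y\rangle=\beta_F(x,\kappa_0F^{-2j}y).
\end{equation}
We define $g_F=\kappa^{-1}F^f|_V$, where $\kappa$ is a root of unity independent of $F$ and $\ell$, chosen as follows.
\begin{itemize}
\item \emph{Linear case}: $\bar\chi$ is not in the orbit of $\chi$. We take $\kappa=1$.
\item \emph{Orthogonal and symplectic cases}: $j=0$. The form $\beta=\beta_F$ is symmetric or alternating. We choose $\kappa$ such that $\phi^{-f}(b)=\kappa^2b$. Then $g_F$ is an isometry of $\beta$.
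\item \emph{Twisted case}: $j=f/2$. We take $\kappa=\kappa_0$. By \eqref{eq:asym}, $g_F$ is the \emph{asymmetry} of $\beta_F$, that is, $\beta_F(x,y)=\beta_F(g_Fy,x)$.
\end{itemize}
The polynomial $\det(T-g_F)$ has a \emph{forced factor}, namely
\[
\begin{cases}
T-\det g_F&\text{in the orthogonal case with $m$ odd,}\\
T^2-1&\text{in the orthogonal case with $m$ even and $\det g_F=-1$,}\\
T-1&\text{in the twisted case with $m$ odd,}\\
1&\text{otherwise.}
\end{cases}
\]
Let $R_F$ be the quotient. Outside the linear case, $R_F$ is palindromic of even degree, so
\[
R_F(T)=T^\rho h_F(T+T^{-1}),\qquad \rho=\deg h_F\ge3.
\]
In the linear case we put $\rho=m-1$. For large $\ell$, all these constructions commute with reduction modulo $\ell$.

By the end of the proof of Theorem~\ref{thm:general}, each $M$ belonging to $\chi$ has a root of unity $\kappa_M$ such that $F^f$ acts on the corresponding space $\varepsilon_M\Hvar$ as a conjugate of $\kappa_Mg_F$. These roots of unity are pairwise distinct. We put
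\[
R_{F,M}(T)=\kappa_M^{\deg R_F}R_F(T^f/\kappa_M).
\]

\subsection{Characteristic polynomials modulo $\ell$}

In this subsection we work modulo $\ell$. We fix $F$ and choose $\gamma$ uniformly in $\Omega_{\chi,\ell}$. Implied constants do not depend on $F$ or $\ell$.

\begin{lemma}\label{lem:polys}
Each polynomial $R$ in the following set $\mathcal R$ equals $R_{F\gamma}$ with probability $\gg\ell^{-\rho}$. In the linear case, $\mathcal R$ consists of the monic separable polynomials of degree $m$ with the same constant term as $R_F$. In the other cases, it consists of the monic separable palindromic polynomials of degree $2\rho$ such that $R(1)$ and $R(-1)$ lie in two suitable square classes, depending on $F$.
\end{lemma}

\begin{proof}
The element $\gamma$ acts only on the isotypic components of $\chi$ and $\bar\chi$. In the twisted case it follows that $\beta_{F\gamma}(x,y)=\beta_F(x,\gamma y)$, so $\beta_{F\gamma}$ is uniformly distributed among the bilinear forms with a given determinant. In the other cases, $g_{F\gamma}=g_F\gamma$ is uniformly distributed in a coset of $\Omega_{\chi,\ell}$. The group $\Omega_{\chi,\ell}$ acts on these sets by change of basis. It is thus enough to find, for each $R\in\mathcal R$, one element giving $R$ whose stabilizer has order $O(\ell^\rho)$.

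In the linear case, take the companion matrix. Its centralizer in $SL_m$ is a torus of dimension $\rho$.

In the other cases, equip $C=\F_\ell[T]/(R)$ with the involution $\bar T=T^{-1}$. For $c\in C^\times$, the form $\beta_c(x,y)=\Tr(cx\bar y)$ is non-degenerate and invariant under multiplication by $T$, and $\det\beta_c=N(c)\det\beta_1$. For $c=T-T^{-1}$ it is alternating, which gives the required element in the symplectic case. It also shows that the symmetric form $\beta_1$ has determinant $R(1)R(-1)$ modulo squares.

For $c=1+T^{-1}$, the form $\beta_c$ has asymmetry $T$ and determinant $R(1)$ modulo squares. We add the form $\langle1\rangle$ if $m$ is odd. A change of basis multiplies the determinant by an arbitrary non-zero square. So prescribing the class of $R(1)$ gives the required element in the twisted case.

In the orthogonal case, split the space as $V_0\perp V_1$ with $\dim V_1=2\rho$. Choose an isometry $g_0$ of $V_0$ whose characteristic polynomial is the forced factor. Our coset contains $g_0\oplus g_1$ for every $g_1\in SO(V_1)$ with a certain spinor norm. By Zassenhaus's formula \cite{Za}, the spinor norm of $T$ on $(C,\beta_1)$ is $\det((1+T)/2)$, which is $R(-1)$ modulo squares. We prescribe the class of $R(-1)$ to obtain this spinor norm, and that of $R(1)$ to obtain $(C,\beta_1)\simeq V_1$.

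In these three cases, the isometry or asymmetry $g$ just constructed has a separable characteristic polynomial. An element $z$ of the stabilizer is an isometry commuting with $g$. So $z\in\F_\ell[g]$ and $z\bar z=1$, which leaves at most $4(\ell+1)^\rho$ possibilities.
\end{proof}

\begin{lemma}\label{lem:tests}
Let $M$ belong to $\chi$, and write $R=R_{F\gamma}$ and $h=h_{F\gamma}$. Each of the following events has probability $\gg1$.
\begin{itemize}
\item[a)] The polynomial $h$ is irreducible (in the linear case, $R$ is irreducible).
\item[b)] Outside the linear case: $h$ has a simple root $y\in\F_\ell$ such that $y^2-4$ is not a square.
\item[c)] For a given prime $\varpi\mid2f$: the polynomial $R$ does not split over $\F_\ell$, and it has a simple root $x\in\F_\ell$ such that $\kappa_Mx$ is not a $\varpi$-th power.
\item[d)] For a given simple module $M'\not\simeq M$: we have $R_{F\gamma,M}\ne R_{F\gamma,M'}$.
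\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polys}, it suffices to find $\gg\ell^\rho$ suitable polynomials in $\mathcal R$.

We have $R(1)=h(2)$ and $R(-1)=(-1)^\rho h(-2)$. There are $\ell^i/4+O(1)$ elements $z\in\F_{\ell^i}$ for which $2-z$ and $-2-z$ lie in prescribed square classes, and the norm to $\F_\ell$ preserves the quadratic character. So there are $\gg\ell^i$ monic irreducible polynomials of degree $i$ whose values at $2$ and $-2$ lie in prescribed square classes. Taking $i=\rho$ gives a). For b) and c), take $h=(T-y)h_2$, with $y\neq\pm2$ and $h_2$ irreducible of degree $\rho-1\ge2$. In c) we take $y=x+x^{-1}$. There are $\gg\ell$ admissible $y$, because $\varpi\mid\ell-1$, and $\gg\ell^{\rho-1}$ choices of $h_2$ for each.

In the linear case, use the fact that for $i\ge3$ there are $\gg\ell^{i-1}$ monic irreducible polynomials of degree $i$ with a given non-zero constant term. Take $R$ irreducible for a), and $R=(T-x)R_2$ with $R_2$ irreducible for c).

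For d), we show that equality confines $R$ to a set of $O(\ell^{\rho-1})$ polynomials. If $M'$ belongs to $\chi$, then $\kappa_M\ne\kappa_{M'}$ in $\F_\ell$, and equality forces the roots of $R$ to have sum zero. If $M'$ belongs to neither $\chi$ nor $\bar\chi$, then $R_{F\gamma,M'}$ does not depend on $\gamma$. If $M'$ belongs to $\bar\chi$ but not to $\chi$, we are in the linear case. By duality, equality then forces $\tr g_{F\gamma}$ to be a fixed multiple of $\tr g_{F\gamma}^{-1}$. As the constant term of $R$ is fixed, this is a non-trivial linear relation between its coefficients of $T^{m-1}$ and $T$.
\end{proof}

\subsection{The factorization into irreducible polynomials}

For $u\in U(\F_{q^r})$, apply Theorem~\ref{thm:general} to $X_u$ over $\F_{q^r}$. Call $1-\alpha t$ a \emph{cyclotomic} factor if $\alpha q^{-r(n-2)/2}$ is a root of unity. Let $Q_M^*$ be the quotient of $Q_M$ by all its cyclotomic factors.

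\begin{theorem}\label{thm:irr}
Let $n\ge3$, and let $G$ be any finite Frobenius-stable subgroup of $PGL_n(\Fbar)$. Let $U$ be the family defined in \S\ref{sec:monodromy} by a smooth $G$-stable hypersurface of degree $d\ge76\,\#G$. As $r\to\infty$, the proportion of $u\in U(\F_{q^r})$ with the following two properties tends to $1$.
\begin{itemize}
\item[a)] The polynomials $Q_M^*$, for $M$ up to Galois conjugacy, are irreducible over $\Q$ and pairwise distinct.
\item[b)] At most $\nu+2$ roots of each $P_M$ give rise to cyclotomic factors.
\end{itemize}
\end{theorem}

\begin{proof}
We may restrict $r$ to one class, as in \S\ref{ss:shape}. Let $F$ be the Frobenius at $u$. By Theorem~\ref{thm:general} and our choice of primes, the polynomials $R_F$, $h_F$ and $R_{F,M}$ have coefficients in $K$ and do not depend on $\ell$.

Lemma~\ref{lem:tests} provides a finite list of conditions modulo $\ell$. There is a constant $\delta>0$ such that each of them holds on a proportion at least $\delta$ of every coset $F\Omega_\ell$. Let $\mathcal L$ be a finite set of our primes. By the Chebotarev theorem \cite[\S9.7]{KS}, the Frobenius elements modulo the primes of $\mathcal L$ become equidistributed in their coset of the image of $\pig$. By Lemma~\ref{lem:indep}, a given condition fails at every $\ell\in\mathcal L$ for a proportion at most $(1-\delta)^{\#\mathcal L}+o(1)$ of the points $u$. As $\mathcal L$ can be arbitrarily large, the proportion of $u$ for which each condition holds at some prime tends to $1$. Fix such a $u$.

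By condition a), $h_F$ is irreducible over $K$; in the linear case, $R_F$ is. Outside the linear case, let $y$ be a root of $h_F$. Condition b) and Hensel's lemma give an embedding $K(y)\to\Q_\ell$ under which $y^2-4$ is not a square. So $R_F$ is irreducible over $K$ in every case.

Let $x$ be a root of $R_F$. In the same way, condition c) shows that $\kappa_Mx$ is not a $\varpi$-th power in $K(x)$ for any prime $\varpi\mid f$. Since $\sqrt{-1}\in K$, the binomial $T^f-\kappa_Mx$ is irreducible over $K(x)$ \cite[VI, Theorem 9.1]{La}. Hence $R_{F,M}$ is irreducible over $K$. Condition c) also shows that $K(x)/K$ is not Galois, so $x$ is not a root of unity.

The eigenvalues coming from $\Hfix$ and from the forced factor are roots of unity. This proves b). It also shows that the non-cyclotomic part of $P_M(t^{f_M})$ is the reciprocal polynomial of $R_{F,M}$, evaluated at $q^{r(n-2)/2}t$. These parts are irreducible over $K$, and they are pairwise distinct by condition d). Each $Q_M^*$ is the product of one orbit of them under $\Gal(K/\Q)$, which proves a).
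\end{proof}

\begin{remark}\label{rem:sharp}
The constant $76$ cannot be replaced by $1$, even for large groups. Let $n=3$, let $d\ge5$ be odd, and let $q\equiv1\bmod d$. Take $G=\{\operatorname{diag}(\zeta,\zeta^{-1},1)\mid\zeta^d=1\}$ and $u_0=x^d+y^d+z^d$. Then $\#G=d$, and $L$ is spanned by $x^d$, $y^d$ and the $(xy)^iz^{d-2i}$. For a proportion of $u$ tending to $1/d$, the ratio of the coefficients of $x^d$ and $y^d$ is a $d$-th power. The curve $X_u$ then has an involution over $\F_{q^r}$ which inverts $G$. Thus $P_\chi=P_{\bar\chi}$, and $Q_\chi$ is a square for every $\chi\ne1$.
\end{remark}

\appendix
\section{List of notations}\label{app}

\begin{center}
\begin{tabular}{lll}
$\phi$&action of the Frobenius on $G$&\S\ref{sec:prelim}\\
$\cA$, $M$&the algebra $\Qbar[G]^\phi$, a simple $\cA$-module&\S\ref{sec:algebra}\\
$f_M$, $D_M$&number of characters to which $M$ belongs, field of $M$&\S\ref{sec:algebra}\\
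$S'_a\subset S_a\subset N_a$&stabilizers of $(a_1,\dots,a_n)$, of $a$ and of $O_a$&\S\S\ref{ss:smooth}, \ref{ss:Amod}\\
$m'_a$&$(n-\#\{a_1,\dots,a_n\})/[S_a:S'_a]$&\S\ref{ss:smooth}\\
$\Pi_a$, $c_a$&$N_a/S'_a$, number of orbits of $N_a$ on $O_a$&\S\ref{ss:Amod}\\
$L$, $U$, $B$&the linear system, its smooth members, its base locus&\S\ref{sec:monodromy}\\
$V_\chi$, $\bG_\chi$&$\Hom_G(W_\chi,\Hvar)$ and its classical group&\S\ref{sec:monodromy}\\
$R_F$&characteristic polynomial of $g_F$ without its forced factor&\S\ref{ss:shape}
\end{tabular}
\end{center}

\end{document}
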